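\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\QN}{\mathcal{Q}_{N,p}}
\newcommand{\DTV}{\operatorname{D}^{\mathrm{TV}}}
\newcommand{\dTV}{\operatorname{d}^{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rank}}

\title[Jordan form and mixing time of the neutral Moran model]{On the Jordan form and the mixing time of the neutral multi-allelic Moran model}
\author{Claude}
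\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corujo computed the eigenvalues of the neutral multi-allelic Moran model with a general mutation matrix. We extend this result to a full spectral decomposition. For all parameters, we give an explicit basis of generalised eigenfunctions and a rank formula for the Jordan blocks. We obtain the Jordan form in closed form for every mutation matrix at all but finitely many reproduction rates, and for almost every mutation matrix at all reproduction rates. Reproduction can create Jordan blocks, as large as the population size, even when mutation is symmetric. We bound their size sharply and, for populations of at least four individuals, characterise the mutation matrices for which the generator is always diagonalisable. Finally, for every irreducible mutation matrix, we determine the total variation distance to stationarity up to a factor independent of the time, the population size and the reproduction rate. This yields a necessary and sufficient condition for cutoff.
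\end{abstract}

\maketitle

\section{Introduction and main results}

A population of $N\ge1$ individuals with types in $[K]=\{1,\dots,K\}$, $K\ge2$, is described by its vector of type counts, an element of
\[
\mathcal E_{K,N}:=\{\eta\in\mathbb N_0^K:\ |\eta|=N\},\qquad |\eta|:=\textstyle\sum_i\eta(i).
\]
Given a rate matrix $Q=(\mu_{i,j})$ on $[K]$ and a reproduction rate $p\ge0$, the neutral Moran model is the Markov chain with generator
\[
(\QN f)(\eta):=\sum_{i,j\in[K]}\eta(i)\big(\mu_{i,j}+\gamma\,\eta(j)\big)\big[f(\eta-\be_i+\be_j)-f(\eta)\big],\qquad \gamma:=\frac pN,
\]
where the $\be_i$ are the canonical vectors. Thus each individual mutates according to $Q$, and copies the type of each other individual at rate $\gamma$. We assume that $Q$ is irreducible only where we say so.

Fix a stationary distribution $\pi$ of $Q$. The space $W:=\{f\in\C^K:\pi(f)=0\}$ is invariant under $Q$. Choose a Jordan basis $U_1,\dots,U_{K-1}$ of $W$, closed under complex conjugation:
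\[
QU_a=\lambda_aU_a+\epsilon_aU_{a-1},\qquad \epsilon_a\in\{0,1\},\quad\epsilon_1=0 .
\]
Put $U_0:=1$ and $\lambda_0:=0$, and recall that $\re\lambda_a\le0$. For $\alpha\in I_N:=\{\alpha\in\mathbb N_0^{K-1}:|\alpha|\le N\}$, set
\[
\lambda_\alpha:=\sum_a\alpha_a\lambda_a,\qquad \lambda_{\alpha,p}:=\lambda_\alpha-\gamma|\alpha|(|\alpha|-1).
\]
The main theorem of Corujo \cite[Thm.~1.3]{Cor} states that, for irreducible $Q$, the eigenvalues of $\QN$ with their algebraic multiplicities are the $\lambda_{\alpha,p}$, $\alpha\in I_N$. It does not give the eigenfunctions, nor say whether $\QN$ is diagonalisable. Eigenbases are known for $p=0$ and diagonalisable $Q$ \cite{Cor,ZL}, and for parent independent mutation \cite{KM,KZ}. For $p>0$, finding the eigenfunctions is posed as an open problem in \cite{Cor}, already for reversible $Q$.

The missing information lies in the multiplication table of the basis. Define the \emph{structure constants} $m_{ab}^c$ and the \emph{defect} $\delta$ of $Q$ by
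\[
U_aU_b=\sum_{c=0}^{K-1}m_{ab}^c\,U_c,\qquad
\delta:=\max\Big(\{0\}\cup\big\{\re(\lambda_a+\lambda_b-\lambda_c):\ m_{ab}^c\ne0\big\}\Big),
\]
where functions are multiplied pointwise. The defect does not depend on the basis. Indeed, if $\mathcal F_r$ is the sum of the generalised eigenspaces of $Q$ with $\re\lambda\ge-r$, then $\delta$ is the least nonnegative number such that $\mathcal F_r\mathcal F_{r'}\subset\mathcal F_{r+r'+\delta}$ for all $r,r'\ge0$.

Let $\mathcal P_N$ be the space of complex polynomials of degree at most $N$ in $y_1,\dots,y_{K-1}$, and put $y_0:=1$. We identify operators on $\mathcal P_N$ with their matrices in the basis $(y^\alpha)_{\alpha\in I_N}$, the entry $(\beta,\alpha)$ being the coefficient of $y^\beta$ in the image of $y^\alpha$. Define
\[
J:=\sum_a\epsilon_a\,y_{a-1}\partial_a,\qquad Ty^\alpha:=\lambda_{\alpha,p}\,y^\alpha+Jy^\alpha,\qquad
B:=\sum_{a,b\ge1}\sum_{c\ge0}m_{ab}^c\,y_c\,\partial_a\partial_b .
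\]
The resolvent $R(z):=(z-T)^{-1}$ is given by the finite sum $R(z)y^\alpha=\sum_{i\ge0}(z-\lambda_{\alpha,p})^{-i-1}J^iy^\alpha$. For $j\ge0$ and $\lambda\in\C$, put
\begin{equation}\label{eq:Z}
Z_j(\lambda):=\operatorname*{Res}_{z=\lambda}\ (z-\lambda)^j\sum_{k=0}^{N-1}\gamma^kR(z)\big(BR(z)\big)^k .
\end{equation}
Let $M_j(\lambda)$ be the principal submatrix of $Z_j(\lambda)$ indexed by $I(\lambda):=\{\alpha\in I_N:\lambda_{\alpha,p}=\lambda\}$. A \emph{path} is a sequence $\omega=(\alpha^0,\dots,\alpha^k)$ in $I_N$, with $k\ge0$, such that all the entries $B(\alpha^i,\alpha^{i-1})$ are nonzero. Its weight is $\wt(\omega):=\gamma^k\prod_{i=1}^kB(\alpha^i,\alpha^{i-1})$.

Finally, let $[f_1,\dots,f_L](\eta)$ be the mean of $f_1(k_1)\cdots f_L(k_L)$, where $k_1,\dots,k_L$ are the types of $L\le N$ individuals sampled from $\eta$ without replacement. Define the linear map
\[
\Phi:\mathcal P_N\to\C^{\mathcal E_{K,N}},\qquad \Phi(y_{a_1}\cdots y_{a_L}):=[U_{a_1},\dots,U_{a_L}].
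\]
The functions $\tilde V_\alpha:=\Phi y^\alpha$ are the symmetrised tensor products used in \cite{Cor}.

We call $p>0$ \emph{resonant} if there are $\alpha,\beta\in I_N$ with
\begin{equation}\label{eq:res}
\lambda_{\alpha,p}=\lambda_{\beta,p},\qquad|\alpha|>|\beta|\ge1,\qquad\gamma(|\alpha|+|\beta|-1)\le\delta .
\end{equation}
For given $Q$ and $N$, the resonant values form a finite subset of $(0,N\delta/2]$.

\begin{theorem}[Spectral decomposition of $\QN$]\label{thm:main}
Let $Q$ be any rate matrix, $N\ge1$ and $p\ge0$.
\begin{itemize}
\item[(a)] For each $\lambda$, the functions $F_\alpha:=\Phi Z_0(\lambda)y^\alpha$, $\alpha\in I(\lambda)$, form a basis of the generalised eigenspace of $\QN$ at $\lambda$. The number of Jordan blocks at $\lambda$ of size greater than $j$ is $\rk M_j(\lambda)-\rk M_{j+1}(\lambda)$.
\item[(b)] If $p$ is not resonant, the matrix of $\QN$ in the basis $(F_\alpha)$ is $T$, and its Jordan form is as follows. Let the Jordan blocks of $Q|_W$ have sizes $d_1,\dots,d_r$ and eigenvalues $\theta_1,\dots,\theta_r$. For $\ell\in\mathbb N_0^r$ with $|\ell|\le N$, put $w:=\sum_i\ell_i(d_i-1)$. Each such $\ell$ and each integer $0\le j\le w/2$ contribute
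\[
[q^j]\ (1-q)\prod_{i=1}^r\binom{\ell_i+d_i-1}{\ell_i}_{\!q}
\]
blocks of size $w-2j+1$ with eigenvalue $\sum_i\ell_i\theta_i-\gamma|\ell|(|\ell|-1)$. Here $[q^j]$ extracts a coefficient and the binomials are Gaussian.
\item[(c)] If $Q$ is diagonalisable and $p>0$ is not resonant, then $\QN F_\alpha=\lambda_{\alpha,p}F_\alpha$ and
\[
F_\alpha=\sum_{\substack{\text{paths }\omega=(\alpha^0,\dots,\alpha^k)\\ \alpha^0=\alpha}}\ \frac{\wt(\omega)}{\prod_{i=1}^k(\lambda_{\alpha,p}-\lambda_{\alpha^i,p})}\ \tilde V_{\alpha^k}.
\]
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. When $\delta=0$, no $p$ is resonant. In particular, part (c) with $Q=0$ gives an eigenbasis of the pure reproduction process for every $K$, which is also asked for in \cite{Cor}.

For almost every $Q$, the ranks in part (a) can be evaluated at the resonant values too. We use Lebesgue measure on the rates $(\mu_{i,j})_{i\neq j}$. For reversible matrices, we use Lebesgue measure on $\pi$ and the conductances $(\pi(i)\mu_{i,j})_{i<j}$.

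\begin{theorem}[Jordan form at every reproduction rate]\label{thm:generic}
For almost every rate matrix $Q$, and for almost every reversible one, the following holds simultaneously for all $N\ge1$ and $p\ge0$. Every eigenvalue of $\QN$ has algebraic multiplicity at most two. A double eigenvalue $\lambda_{\alpha,p}=\lambda_{\beta,p}$, $\alpha\ne\beta$, carries a Jordan block of size two if and only if
\begin{equation}\label{eq:three}
\|\alpha-\beta\|_1\le3\,\big||\alpha|-|\beta|\big| .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:generic}. The next result, proved in Section \ref{sec:diag}, needs no genericity. It shows that the defect controls both the existence and the size of the blocks created by reproduction.

\begin{theorem}[Diagonalisability of $\QN$]\label{thm:diag}\leavevmode
\begin{itemize}
\item[(a)] Let $N\ge4$. Then $\QN$ is diagonalisable for every $p\ge0$ if and only if $Q$ is diagonalisable and $\delta=0$.
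\item[(b)] If $Q$ is diagonalisable and $p>0$, every Jordan block of $\QN$ has size at most
\[
\min\Big\{N,\ 1+\frac{N\delta}{2p}\Big\}.
\]
If moreover $Q$ has real spectrum, $\delta>0$ and $N\ge2$, then $N\delta/2$ is the largest $p$ at which $\QN$ is not diagonalisable.
\item[(c)] For every $N\ge2$ there are a symmetric irreducible $Q$ and a $p>0$ such that $\QN$ has a Jordan block of size $N=1+N\delta/(2p)$.
\end{itemize}
\end{theorem}

The condition $N\ge4$ cannot be relaxed, see Example \ref{ex:cycle}.

\begin{remark}[Relation to the Wright--Fisher diffusion]
In the coordinates $y_a=\sum_ix_iU_a(i)$, the operator $T+\gamma B$ is the Wright--Fisher generator
$\gamma\sum_{i,j}x_i(\mathbf 1_{i=j}-x_j)\partial_{x_i}\partial_{x_j}+\sum_{i,j}x_i\mu_{i,j}\partial_{x_j}$.
By Lemma \ref{lem:inter}, our theorems therefore describe this generator on polynomials. Griffiths \cite[Thm.~5]{Gri} obtained its eigenvalues and a recursive construction of polynomial eigenfunctions. Theorem \ref{thm:diag} shows that a complete system of polynomial eigenfunctions can fail to exist, even for symmetric $Q$.
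\end{remark}

\subsection*{Convergence to stationarity and cutoff}

Let now $Q$ be irreducible and $P_t:=\e^{tQ}$. For an ergodic generator $\mathcal L$, let $\DTV_{\mathcal L}(t)$ be the total variation distance to stationarity at time $t$ from the worst initial state. Put $\rho:=-\max_{a\ge1}\re\lambda_a$, let $s$ be the size of the largest Jordan block of $Q$ whose eigenvalue has real part $-\rho$, and set
\[
\varphi(t):=(1+\rho t)^{s-1}\e^{-\rho t}.
\]
By \cite[Cor.~1.4]{Cor}, $\DTV_{\QN}(t)$ is of order $\varphi(t)$ as $t\to\infty$, with constants that may depend on $N$ and $p$. We determine this dependence. Choose $\Lambda\ge1$ such that
\begin{equation}\label{eq:H}
\DTV_Q(t)\ge\frac{\varphi(t)}\Lambda\quad(t\ge0),\qquad
\max_{i,j}\Big|\frac{P_t(i,j)}{\pi(j)}-1\Big|\le\Lambda\varphi(t)\quad(t\ge1/\rho).
\end{equation}
Such a $\Lambda$ exists for every irreducible $Q$, by the Jordan decomposition and the equivalence of matrix norms. For reversible $Q$ we have $s=1$, and the spectral theorem allows $\Lambda=\e\max_iP_{1/\rho}(i,i)/\pi(i)$. This is bounded in $K$ for simple random walks on tori of fixed dimension, for instance.

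Let $\tmix(\varepsilon):=\inf\{t\ge0:\DTV_{\QN}(t)\le\varepsilon\}$. A sequence of models has \emph{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ for all $\varepsilon\in(0,1/2)$.

\begin{theorem}[Uniform estimate of the distance to stationarity]\label{thm:tv}
Let $Q$ be irreducible. There is a constant $C$, depending only on $\Lambda$ and $s$, such that for all $N\ge1$, $p\ge0$ and $t\ge0$,
\[
\max\Big\{\frac{\min\{1,x\}}C,\ 1-\frac C{x^2}\Big\}\le\DTV_{\QN}(t)\le Cx,
\qquad\text{where }\ x:=\sqrt n\,\varphi(t),\quad n:=\frac{\rho N+p}{\rho+p}.
\]
Consequently, for $\varepsilon\in(0,1)$,
\[
\rho\,\tmix(\varepsilon)=\tfrac12\ln n+(s-1)\ln(1+\ln n)+O_{\varepsilon,\Lambda,s}(1).
\]
A sequence of models $(K,Q,N,p)$ along which $\Lambda$ and $s$ are bounded has cutoff if and only if $n\to\infty$. For fixed $Q$, this means $N/(1+p)\to\infty$.
\end{theorem}

The proof is in Section \ref{sec:tv}. In \cite{Cor}, cutoff is proved for parent independent mutation with fixed $p$ and a monomorphic initial population, and the upper bound for general $Q$ is left open. When $K$, $Q$ and $p$ are all fixed, the model is a density dependent chain, a class for which Barbour, Brightwell and Luczak \cite{BBL} proved cutoff with a bounded window. What Theorem \ref{thm:tv} adds is the matching bounds at all times and the uniformity in $p$ and $K$. Related results include cutoff for noisy voter models \cite{CPS}, a $\ln\ln$ correction due to Jordan blocks in an urn model \cite{GP}, and cutoff for exclusion processes under a one-particle heat kernel hypothesis \cite{HKS}.

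\begin{remark}[Dependence on $p$ of the lower bound]
The lower bound in \cite[Thm.~1.5]{Cor} is stated with a constant independent of $p$. That constant must depend on $p$, since by Theorem \ref{thm:tv} the mixing time is bounded in $N$ when $p=N$. The proof there treats $\tilde V_{2\be_a}$ as an eigenfunction, which omits the term $\gamma By_a^2$. We do not use that result.
\end{remark}

\subsection*{Discussion and open problems}

For a non-generic $Q$ at a resonant $p$, our description of the Jordan form is the rank formula of Theorem \ref{thm:main}(a), which is not a closed expression. Example \ref{ex:iso} shows that no formula involving only $N$, $p$ and the Jordan form of $Q$ can cover this case. We have not optimised the dependence on $\Lambda$ in Theorem \ref{thm:tv}, and we do not address limit profiles or selection.

\subsection*{Structure of the article}
Section \ref{sec:poly} represents the generator on polynomials. Section \ref{sec:jordan} proves the three spectral theorems and gives examples. Section \ref{sec:tv} proves Theorem \ref{thm:tv}, using an estimate on the coalescent established in Appendix \ref{app}.

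\section{Sampling functions and polynomials}\label{sec:poly}

The triangular action of the generator on polynomials is the idea behind the eigenvalue computations in \cite{Cor,Gri}. We need its off-diagonal part exactly. The following lemma is a form of the classical duality between the Moran model and the coalescent.

\begin{lemma}[Link between $\QN$ and $T+\gamma B$]\label{lem:inter}
The map $\Phi$ is an isomorphism, and $\QN\Phi=\Phi G$, where $G:=T+\gamma B$.
\end{lemma}

\begin{proof}
The bracket $[f_1,\dots,f_L]$ is symmetric and multilinear, and an argument equal to $1$ can be deleted. Hence every bracket lies in the image of $\Phi$. Brackets of $N$ indicators of types give positive multiples of the indicators of all states, so $\Phi$ is onto. Both spaces have dimension $\binom{N+K-1}N$, so $\Phi$ is an isomorphism.

Label the individuals, and let $k_1,\dots,k_N$ be their types. Then $[f_1,\dots,f_L]$ is the average of $\prod_lf_l(k_{\sigma(l)})$ over the injections $\sigma:[L]\to[N]$. Mutation applies $Q$ to each factor in turn. If $\sigma(l)$ copies an individual outside the range of $\sigma$, then $\sigma$ is replaced by another injection. These replacements are symmetric, so they cancel in the average. If $\sigma(l)$ copies $\sigma(l')$, the factors $f_l$ and $f_{l'}$ are replaced by the single factor $f_lf_{l'}$. Therefore
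\[
\QN[f_1,\dots,f_L]=\sum_l[f_1,\dots,Qf_l,\dots,f_L]
+\gamma\sum_{l\ne l'}\Big(\big[f_lf_{l'},(f_i)_{i\ne l,l'}\big]-[f_1,\dots,f_L]\Big),
\]
where the last sum is over ordered pairs. Taking $f_l=U_{a_l}$ gives the result.
\end{proof}

\begin{lemma}[Coupled eigenvalues are resonant]\label{lem:res}
Let $p>0$. Suppose that $\beta$ is reached from $\alpha$ by a sequence of nonzero entries of $B$ and $J$, at least one of which belongs to $B$. If $\lambda_{\alpha,p}=\lambda_{\beta,p}$, then \eqref{eq:res} holds.
\end{lemma}

\begin{proof}
A step of $J$ from an index $\zeta$ preserves $|\zeta|$ and $\lambda_\zeta$. A step of $B$ requires $|\zeta|\ge2$ and leads to $\zeta-\be_a-\be_b+\be_c$, where $m_{ab}^c\ne0$ and $\be_0:=0$. It lowers the degree by one or two, and lowers $\re\lambda_\zeta$ by at most $\delta$. Thus $|\alpha|\ge2$, $|\alpha|>|\beta|$ and
\[
\gamma(|\alpha|-|\beta|)(|\alpha|+|\beta|-1)=\re(\lambda_\alpha-\lambda_\beta)\le\delta(|\alpha|-|\beta|).
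\]
Finally $\beta\ne0$, because $\re\lambda_{\alpha,p}\le-2\gamma<0$.
\end{proof}

\section{Jordan form of the neutral multi-allelic Moran process}\label{sec:jordan}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{lem:inter} we may work with $G$. We use two standard facts \cite[Ch.~I, \S5]{Kato}. The residue of $(z-G)^{-1}$ at $\lambda$ is the spectral projection onto the generalised eigenspace $E_\lambda$. The order of the pole is the size of the largest Jordan block at $\lambda$.

\emph{Part (a).} The operator $T$ preserves the degree, while $B$ lowers it and vanishes on $\mathcal P_1$. So the Neumann series for $(z-G)^{-1}$ terminates and equals the sum in \eqref{eq:Z}. Hence $Z_0=Z_0(\lambda)$ is the spectral projection, and $Z_j=(G-\lambda)^jZ_0$. Also $\dim E_\lambda=|I(\lambda)|$, since $G$ is block triangular with the same diagonal blocks as $T$.

Let $\iota$ be the inclusion of $\operatorname{span}\{y^\alpha:\alpha\in I(\lambda)\}$ in $\mathcal P_N$, and let $\Pi$ be the coordinate projection onto this span. In $M_0=\Pi Z_0\iota$, the term $k=0$ gives the identity and the other terms lower the degree. Thus $M_0$ is invertible. It follows that $Z_0\iota$ is an isomorphism onto $E_\lambda$, and that $\Pi$ is injective on $E_\lambda$. Consequently $M_j=\Pi(G-\lambda)^jZ_0\iota$ has the same rank as $(G-\lambda)^j|_{E_\lambda}$. This proves (a).

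\emph{Part (b).} If $p$ is not resonant, the terms $k\ge1$ do not contribute to $M_j$. This is clear for $p=0$, and follows from Lemma \ref{lem:res} for $p>0$. So $M_0$ is the identity and $M_1$ is the restriction of $J$, which gives $\Pi(G-\lambda)Z_0\iota=\Pi Z_0\iota J$. Since $\Pi$ is injective on $E_\lambda$, we get $GZ_0\iota=Z_0\iota(\lambda+J)$. Thus the matrix of $G$ in the new basis is $T$.

What remains is the classical computation of the Jordan form of symmetric powers (cf.\ \cite{Ait}). Consider the polynomials that are homogeneous of degree $\ell_i$ in the variables of the $i$-th block, for each $i$. On this space, $T$ is the stated eigenvalue plus $J$. The variables of the $i$-th block span the irreducible $\mathfrak{sl}_2$-module of dimension $d_i$, with $J$ as raising operator and with weights $d_i-1,d_i-3,\dots,1-d_i$. Extend this action to polynomials by derivations.

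The Gaussian binomial $\binom{\ell_i+d_i-1}{\ell_i}_q$ counts multisets of $\ell_i$ elements of $\{0,\dots,d_i-1\}$ according to their sum. Hence the weight $w-2j$ has multiplicity $c_j:=[q^j]\prod_i\binom{\ell_i+d_i-1}{\ell_i}_q$. For $j\le w/2$ there are therefore $c_j-c_{j-1}$ irreducible summands of dimension $w-2j+1$. Each of them is one Jordan block of $J$.

\emph{Part (c).} If $Q$ is diagonalisable, then $J=0$ and, for every $p$,
\begin{equation}\label{eq:paths}
(z-G)^{-1}(\beta,\alpha)=\sum_{\substack{\text{paths }\omega=(\alpha^0,\dots,\alpha^k)\\ \alpha^0=\alpha,\ \alpha^k=\beta}}\ \frac{\wt(\omega)}{\prod_{i=0}^k(z-\lambda_{\alpha^i,p})}.
\end{equation}
If $p>0$ is not resonant, Lemma \ref{lem:res} shows that only the factor $i=0$ vanishes at $z=\lambda_{\alpha,p}$. Taking the residue gives the formula. \qed

\subsection{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

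We have to exclude cancellations in \eqref{eq:paths}. To do so, we let the eigenvalues and eigenvectors vary freely, without requiring that they come from a rate matrix. Let $X$ be the set of all $(U_a,\lambda_a)_{1\le a<K}\in(\C^K\times\C)^{K-1}$ such that $(1,U_1,\dots,U_{K-1})$ is a basis. It is a Zariski open subset of $\C^{K^2-1}$, on which the structure constants are regular functions.

For $\alpha,\beta$ of distinct degrees $L,L'\ge1$, define the linear form in $(\lambda_a)$
\[
\gamma_{\alpha\beta}:=\frac{\lambda_\alpha-\lambda_\beta}{(L-L')(L+L'-1)} .
\]
This is the value of $\gamma$ at which $\lambda_{\alpha,p}=\lambda_{\beta,p}$. For $L>L'$, put
\[
C_{\alpha\beta}:=\sum_{\substack{\text{paths }\omega=(\alpha^0,\dots,\alpha^k)\\ \alpha^0=\alpha,\ \alpha^k=\beta}}\ \frac{\wt(\omega)}{\prod_{i=1}^{k-1}(\lambda_{\alpha,p}-\lambda_{\alpha^i,p})}\ \Bigg|_{\gamma=\gamma_{\alpha\beta}} .
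\]
Each factor in a denominator is a linear form in $(\lambda_a)$ with rational coefficients. When all $\lambda_a$ are equal to $1$, we have, for $L'<|\zeta|<L$,
\begin{equation}\label{eq:sign}
\gamma_{\alpha\beta}=\frac1{L+L'-1},\qquad
\lambda_{\alpha,p}-\lambda_{\zeta,p}=-\frac{(L-|\zeta|)(|\zeta|-L')}{L+L'-1}<0 .
\end{equation}
So these forms are nonzero, and $C_{\alpha\beta}$ is a rational function on $X$.

\begin{lemma}[Absence of cancellation]\label{lem:nonzero}
Let $L>L'\ge1$. If \eqref{eq:three} fails, then $C_{\alpha\beta}\equiv0$. If it holds, then $C_{\alpha\beta}\ne0$ at some real point of $X$ at which $(1,U_1,\dots,U_{K-1})$ is orthonormal for a positive probability vector $\pi$.
\end{lemma}

\begin{proof}
Put $k:=L-L'$. A path from $\alpha$ to $\beta$ has at most $k$ steps, each of $\ell^1$-length at most $3$. This proves the first assertion.

Assume \eqref{eq:three}, and view $\alpha$ and $\beta$ as multisets of letters. Suppose that $j$ letters of $\beta$ are missing from $\alpha$. Then $\alpha$ has $k+j$ surplus letters, and \eqref{eq:three} says that $j\le k$. Merge $2j$ surplus letters in pairs to create the missing ones. Then absorb each of the other $k-j$ surplus letters $a$ into a letter $b$ of $\beta$, by the move $\{a,b\}\to\{b\}$. This leads from $\alpha$ to $\beta$ in exactly $k$ steps $-\be_a-\be_b+\be_c$, all with $c\ge1$.

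Take all $\lambda_a=1$, $\pi(1)=\varepsilon$, and $\pi(i)=(1-\varepsilon)/(K-1)$ for $i\ge2$. Any real orthonormal basis of $W\subset\ell^2(\pi)$ satisfies $\sum_{a\ge1}U_a(1)^2=\varepsilon^{-1}-1$. After an orthogonal change of basis, all the $U_a(1)$ are equal and positive. The values $|U_a(i)|\le\pi(i)^{-1/2}$, $i\ge2$, stay bounded as $\varepsilon\to0$. Hence, for $a,b,c\ge1$,
\[
m_{ab}^c=\pi(U_aU_bU_c)\sim(K-1)^{-3/2}\varepsilon^{-1/2},\qquad m_{ab}^0=\mathbf 1_{a=b}.
\]
By \eqref{eq:sign}, the paths with $k$ steps contribute terms of exact order $\varepsilon^{-k/2}$, all of sign $(-1)^{k-1}$. There is at least one such path. Every other path has at most $k-2$ steps with $c\ge1$, and contributes $O(\varepsilon^{-(k-2)/2})$. So $C_{\alpha\beta}\ne0$ for small $\varepsilon$.
\end{proof}

Call a point of $X$ \emph{bad} if the $\lambda_a$ are linearly dependent over $\mathbb Q$, or if $C_{\alpha\beta}=0$ for some pair satisfying \eqref{eq:three}. By Lemma \ref{lem:nonzero}, the bad points lie in countably many proper algebraic subsets of $X$. These subsets are invariant under the rescalings $U_a\mapsto t_aU_a$, $t_a\in\C^*$, because rescaling multiplies $C_{\alpha\beta}$ by $t^{\alpha-\beta}$.

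Each point of $X$ determines a complex matrix $Q$ with zero row sums. This map is constant on the rescaling orbits, which have dimension $K-1$. So the image of each of the above subsets lies in an algebraic set of dimension at most $(K^2-2)-(K-1)<K(K-1)$. The real points of such a set are Lebesgue null in the space of matrices with zero row sums. The matrices with a repeated eigenvalue also form a null set. Thus almost every rate matrix is irreducible, is diagonalisable, and comes from no bad point.

For reversible matrices, consider instead the triples $(\pi,U,\lambda)$, where $\pi$ is positive, $U$ is a real orthonormal basis of $W$, and $\lambda\in\mathbb R^{K-1}$. They form a real analytic manifold of dimension $K-1+\binom K2$, whose two components are exchanged by $U_1\mapsto-U_1$. By Lemma \ref{lem:nonzero} and analyticity, the bad triples form a null set. The map sending a triple to $\pi$ and the conductances is smooth, and its target has the same dimension. So the image of the bad triples is null as well.

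Now let $Q$ be irreducible and come from a point that is not bad. Since $\re\lambda_a<0$ for $a\ge1$, the eigenvalue $0$ of $\QN$ is simple. Suppose that $\lambda_{\alpha,p}=\lambda_{\beta,p}=\lambda$ with $\alpha\ne\beta$. Rational independence forces $|\alpha|\ne|\beta|$, so $\gamma=\gamma_{\alpha\beta}$. If a third index $\zeta$ had the same eigenvalue, the three degrees would be distinct and $\gamma_{\alpha\beta}=\gamma_{\alpha\zeta}$. By rational independence, this would be an identity of linear forms. Evaluating it at $(1,\dots,1)$ would give $|\beta|=|\zeta|$, a contradiction.

So $I(\lambda)=\{\alpha,\beta\}$, say with $|\alpha|>|\beta|$. By \eqref{eq:paths}, the only entry of $M_1(\lambda)$ that can be nonzero is $C_{\alpha\beta}$. It is nonzero exactly when \eqref{eq:three} holds. Theorem \ref{thm:main}(a) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:diag}}\label{sec:diag}

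\emph{Part (b).} By \eqref{eq:paths}, a block of size $m\ge2$ at $\lambda$ requires a path with $m$ vertices in $I(\lambda)$. By Lemma \ref{lem:res}, their degrees satisfy $N\ge L_1>\dots>L_m\ge1$ and
\[
\delta\ge\gamma(L_1+L_2-1)\ge2\gamma(m-1).
\]
This gives the bound. In particular, $\QN$ is diagonalisable for $p>N\delta/2$.

If the spectrum is real and $\delta>0$, choose $m_{ab}^c\ne0$ with $\lambda_a+\lambda_b-\lambda_c=\delta$. Necessarily $a,b,c\ge1$. At $\gamma=\delta/2$, the entry of \eqref{eq:paths} from $\be_a+\be_b$ to $\be_c$ is a nonzero multiple of $(z-\lambda_c)^{-2}$. So $\QN$ is not diagonalisable there.

\emph{Part (a).} Sufficiency follows from Theorem \ref{thm:main}(b). The restriction of $G$ to $\mathcal P_1$ is similar to $Q$, so $Q$ must be diagonalisable. It remains to find a double pole, for some $p$, when $Q$ is diagonalisable and $\delta>0$. The difficulty is that $\lambda_a+\lambda_b-\lambda_c$ need not be real. We therefore combine a merger with its complex conjugate.

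Define $\bar a$ by $U_{\bar a}=\overline{U_a}$, so that $m_{\bar a\bar b}^{\bar c}=\overline{m_{ab}^c}$. Call $(a,b,c)$ \emph{active} if $m_{ab}^c\ne0$ and $\re(\lambda_a+\lambda_b-\lambda_c)>0$. Choose an active triple with $\re\lambda_a\ge\re\lambda_b$, and with $b=\bar a$ if there is such a triple. Set
\[
\gamma:=\tfrac15\re(\lambda_a+\lambda_b-\lambda_c),\qquad y^\alpha:=y_ay_by_{\bar a}y_{\bar b},\qquad y^\beta:=y_cy_{\bar c}.
\]
Then $\lambda_\alpha-\lambda_\beta=10\gamma=(4\cdot3-2\cdot1)\gamma$, so $\lambda_{\alpha,p}=\lambda_{\beta,p}=:\lambda$.

Since $\re\lambda_c<\min\{\re\lambda_a,\re\lambda_b\}$, no factor of $y^\alpha$ occurs in $y^\beta$. To pass from $y^\alpha$ to $y^\beta$, one must therefore merge a pair $A$ of the four factors into some $c'\in\{c,\bar c\}$, and then merge the complementary pair $A'$ into $\bar{c'}$. We regard the four factors as distinct even if some indices coincide, so that there are six pairs $A$. With $d_{A,c'}:=\sum_{i\in A}\lambda_i-\lambda_{c'}$, we get
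\begin{equation}\label{eq:four}
(z-G)^{-1}(\beta,\alpha)=\frac{4\gamma^2}{(z-\lambda)^2}\sum_{A}\sum_{c'\in\{c,\bar c\}}\frac{m_A^{c'}\,m_{A'}^{\bar{c'}}}{z-\lambda+d_{A,c'}-6\gamma}.
\end{equation}

For $A=\{a,b\},\{\bar a,\bar b\},\{a,\bar b\},\{\bar a,b\}$, the pair $A'$ is the conjugate of $A$. The numerator is then $|m_A^{c'}|^2$, and $\re d_{A,c'}=5\gamma$. So at $z=\lambda$ the summand has real part
\[
-\gamma\,|m_A^{c'}|^2\big/|d_{A,c'}-6\gamma|^2\le0,
\]
with strict inequality for $A=\{a,b\}$ and $c'=c$.

The two remaining pairs are $\{a,\bar a\}$ and $\{b,\bar b\}$. If $b=\bar a$, the same computation applies to them. Otherwise, by our choice, neither $(a,\bar a,c)$ nor $(a,\bar a,\bar c)$ is active. As $\re(2\lambda_a-\lambda_c)\ge5\gamma>0$, this forces $m_{a\bar a}^c=m_{a\bar a}^{\bar c}=0$, and these pairs contribute nothing. In both cases the sum in \eqref{eq:four} has negative real part at $z=\lambda$, so the pole is double.

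\emph{Part (c).} Take the types to be $\mathbb Z/K\mathbb Z$ with $K=2N+1$, and index the characters $U_k(j):=\e^{2\pi\mathrm ijk/K}$ by $|k|\le N$. Let $Q$ be the real symmetric circulant matrix with $\lambda_0=0$ and
\[
-\lambda_k=|k|+\gamma(|k|-1)(2N-|k|),\qquad1\le|k|\le N .
\]
At $\gamma=0$, its entries for $j\ne0$ are
\[
\mu_{0,j}=\frac1K\sum_{|k|\le N}(N-|k|)\e^{2\pi\mathrm ijk/K}=\frac{\sin^2(\pi Nj/K)}{K\sin^2(\pi j/K)}>0,
\]
because $N$ and $K$ are coprime. So $Q$ is an irreducible rate matrix for small $\gamma>0$. Take $p=N\gamma$.

Here $m_{ab}^c=1$ if $c\equiv a+b\pmod K$, and $m_{ab}^c=0$ otherwise. Let $a,b\ne0$ and $c\equiv a+b$. If $ab>0$ and $|a+b|\le N$, then $\lambda_a+\lambda_b-\lambda_c=2\gamma(N-ab)$. In all other cases $|c|\le|a|+|b|-1$, so $\lambda_a+\lambda_b-\lambda_c<0$ for small $\gamma$. Hence $\delta=2\gamma(N-1)$.

The $N$ monomials $y_1^{N-k}y_k$, $1\le k\le N$, form a path. They all have the eigenvalue $\lambda=-N-\gamma N(N-1)$, because
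\[
(k-1)(2N-k)+(N-k+1)(N-k)=N(N-1).
\]
Every path from $y_1^N$ to $y_N$ has positive weight and at most $N$ vertices. So the coefficient of $(z-\lambda)^{-N}$ in the corresponding entry of \eqref{eq:paths} is positive, and there is a block of size $N$. \qed

\begin{example}[Similar mutation matrices with different Jordan forms]\label{ex:iso}
The symmetric rate matrices
\[
\begin{pmatrix}-1&1&0\\1&-2&1\\0&1&-1\end{pmatrix}
\qquad\text{and}\qquad
\frac13\begin{pmatrix}-5&4&1\\4&-5&1\\1&1&-2\end{pmatrix}
\]
both have $\lambda_1=-1$ and $\lambda_2=-3$. For the first, $U_1=(1,0,-1)$, $U_2=(1,-2,1)$ and $U_1^2=\frac23+\frac13U_2$. So $\delta=1$, and $\mathcal Q_{N,N/2}$ is not diagonalisable for any $N\ge2$. For the second, $U_1=(1,1,-2)$ and $U_1^2=2-U_1$. So $\delta=0$, and $\QN$ is always diagonalisable.
\end{example}

\begin{example}[Four individuals are needed]\label{ex:cycle}
Let $Q$ move from $j$ to $j+1$ at rate one on $\mathbb Z/5\mathbb Z$, so that $\lambda_k=\e^{2\pi\mathrm ik/5}-1$. Then $\delta\ge\re(2\lambda_1-\lambda_2)>0$. Since $\sin(2\pi/5)/\sin(4\pi/5)$ is irrational, $\lambda_\alpha-\lambda_\beta$ is real only if $v:=\alpha-\beta$ satisfies $v_1=v_4$ and $v_2=v_3$. If $3\ge|\alpha|>|\beta|\ge1$, this forces $|\beta|=1$ and then $v\ge0$, whence $\lambda_\alpha-\lambda_\beta<0$. So for $N\le3$ no $p$ is resonant, and $\QN$ is always diagonalisable.
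\end{example}

\section{Convergence to stationarity}\label{sec:tv}

The coefficients of the $F_\alpha$ can blow up near resonant values of $p$, so the spectral expansion is poorly suited to uniform estimates. We work instead with the genealogy behind Lemma \ref{lem:inter}.

Dividing $Q$ and $p$ by $\rho$, we assume that $\rho=1$, so that $n=(N+p)/(1+p)$. The letter $C$ denotes constants that depend only on $\Lambda$ and $s$ and may change from line to line. For $0\le u\le t$,
\begin{equation}\label{eq:phi}
\e^{-t}\le\varphi(t)\le C\e^{-5t/6},\qquad\varphi(t-u)\le\e^u\varphi(t),\qquad\DTV_Q(t)\le C\varphi(t).
\end{equation}
We use the Hellinger distance, defined by $H^2(\mu,\nu):=\sum(\sqrt\mu-\sqrt\nu)^2$. It satisfies $\dTV\le H$ and $H^2\le\min\{2,\chi^2\}$. Moreover, $H^2$ is jointly convex, is subadditive on product measures, and does not increase under Markov kernels.

\subsection{Information on a genealogical tree}

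Trace the ancestral lines of the individuals alive at time $t$ backwards, and call backward time \emph{height}. Each pair of lines merges at rate $2\gamma$, which is Kingman's coalescent \cite{Kin}. Given the genealogy, types evolve down the edges according to $Q$, independently after each branch point.

The next lemma concerns one fixed tree. Its proof uses the fact that weak signals are almost additive at branch points, an idea from the study of robust reconstruction by Janson and Mossel \cite{JM}.

\begin{lemma}[Influence of the root]\label{lem:tree}
Consider a finite binary tree with leaves at height $1$, root at height $t\ge2$, and branch points at distinct heights in $(1,t)$. For a leaf $i$, put $u_{i,0}:=1$, and let $u_{i,1}<u_{i,2}<\cdots$ be the heights of the branch points above $i$. Let $\PP^k$ and $\PP^\pi$ be the laws of the leaf types when the root has type $k$ or has law $\pi$. There is an integer $A=A(\Lambda,s)\ge1$ such that
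\[
H^2(\PP^k,\PP^\pi)\le C\varphi(t)^2\sum_i\sum_{j\ge0}A^j\e^{-(u_{i,j}-1)/2}.
\]
\end{lemma}

\begin{proof}
For a point $v$ of the tree, of height $u_v$, let $\PP_v$ be the law of the leaf types below $v$ when $v$ has law $\pi$. Let $h_v(k)$ be the density, with respect to $\PP_v$, of their law when $v$ has type $k$. Put $g_v:=h_v-1$. Then $h_v\ge0$, $\pi(g_v)=0$ and $\E_vg_v(k)=0$.

If $v'$ lies at distance $\ell$ above $v$ on the same edge, then $\PP_{v'}=\PP_v$ and $g_{v'}=P_\ell g_v$. If $v$ is a branch point, and $v_1,v_2$ denote the upper ends of the two edges below it, then
\[
\PP_v=\pi(h_{v_1}h_{v_2})\cdot\PP_{v_1}\otimes\PP_{v_2},\qquad h_v=\frac{h_{v_1}h_{v_2}}{\pi(h_{v_1}h_{v_2})}.
\]
Since $\pi(g_v)=0$ and $h_v\ge0$, the bounds \eqref{eq:phi} and \eqref{eq:H} give
\begin{equation}\label{eq:edge}
\|P_\ell g_v\|_\infty\le C\varphi(\ell)\|g_v\|_\infty\quad(\ell\ge0),\qquad
\|P_\ell g_v\|_\infty\le\Lambda\varphi(\ell)\quad(\ell\ge1).
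\end{equation}
Here the norm is the maximum over $k$ and over the leaf types.

\emph{Step 1: a crude bound.} Put $w_v:=\min\{1,\|g_v\|_\infty\}$ and, at a branch point, $b_v:=w_{v_1}+w_{v_2}$. Along an edge we have $w_{v'}\le C\varphi(\ell)w_v$. Indeed, the first bound in \eqref{eq:edge} applies if $w_v<1$, and the second if $w_v=1$ and $\ell\ge1$. In the remaining case $\varphi(\ell)\ge\e^{-1}$. At a branch point with $b_v\le1/2$,
\begin{equation}\label{eq:branch}
\pi(h_{v_1}h_{v_2})=1+O(b_v^2),\qquad g_v=g_{v_1}+g_{v_2}+O(b_v^2),
\end{equation}
uniformly and with absolute constants. Hence $w_v\le Cb_v$, which is also trivially true if $b_v>1/2$. Since $b_v^3\le4(w_{v_1}^3+w_{v_2}^3)$ and $\varphi(\ell)^3\le C\e^{-5\ell/2}$, induction from the leaves gives, for a suitable $A$,
\begin{equation}\label{eq:crude}
b_v^3\le\e^{-5(u_v-1)/2}\sum_{\text{leaves }i\text{ below }v}A^{j(i,v)},
\end{equation}
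where $v$ is the $j(i,v)$-th branch point above $i$.

\emph{Step 2: covariances.} Put $\Sigma_v(k,k'):=\E_v[g_v(k)g_v(k')]$ and, at a branch point, $\Delta_v:=\Sigma_v-\Sigma_{v_1}-\Sigma_{v_2}$. Along an edge, $\Sigma_{v'}=P_\ell\Sigma_vP_\ell^{\mathsf T}$. So at the root $r$,
\begin{equation}\label{eq:duhamel}
\Sigma_r=\sum_{\text{leaves }i}P_{t-1}\Sigma_iP_{t-1}^{\mathsf T}+\sum_{\text{branch points }v}P_{t-u_v}\Delta_vP_{t-u_v}^{\mathsf T}.
\end{equation}
We bound these matrices entrywise. By the second bound in \eqref{eq:edge}, each leaf term is at most $C\varphi(t-1)^2$.

Suppose that $b_v\le1/2$. Under $\PP_{v_1}\otimes\PP_{v_2}$, the vectors $g_{v_1}$ and $g_{v_2}$ are independent and centred, so \eqref{eq:branch} gives $\Delta_v=O(b_v^3)$. The matrix $\Delta_v$ is annihilated by $\pi$ on both sides. By \eqref{eq:phi}, its term in \eqref{eq:duhamel} is therefore at most $C\varphi(t-u_v)^2b_v^3$. If $b_v>1/2$ and $t-u_v\ge1$, the same estimate follows by applying the second bound in \eqref{eq:edge} to $v$, $v_1$ and $v_2$.

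If every branch point is of one of these two kinds, then $H^2(\PP^k,\PP^\pi)\le\Sigma_r(k,k)$ gives
\begin{equation}\label{eq:treeH}
H^2(\PP^k,\PP^\pi)\le C\sum_i\varphi(t-1)^2+C\sum_v\varphi(t-u_v)^2b_v^3 .
\end{equation}
Otherwise some $v$ has $\varphi(t-u_v)^2b_v^3\ge\e^{-2}/8$, and \eqref{eq:treeH} holds because $H^2\le2$. Inserting \eqref{eq:crude} and $\varphi(t-u)\le\e^u\varphi(t)$ proves the lemma.
\end{proof}

\begin{lemma}[Weighted number of ancestral lines]\label{lem:coal}
Run the coalescent from $N$ lines at height $0$, and let $n_0$ be the number of lines at height $1$. Put $u_{i,0}:=1$, and let $u_{i,1}<u_{i,2}<\cdots$ be the heights of the later mergers of the $i$-th of these lines. For every integer $A\ge1$ there is a constant $C_A$ such that
\[
\E\sum_{i=1}^{n_0}\sum_{j\ge0}A^j\e^{-(u_{i,j}-1)/2}\le C_A\,n .
\]
\end{lemma}

This lemma is proved in Appendix \ref{app}.

\subsection{Proof of Theorem \ref{thm:tv}}

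Let $\nu$ be the stationary distribution, and let $\nu_t^\eta$ be the law at time $t$ starting from $\eta$.

\emph{Upper bound.} We show that, for all $\eta$ and $t$,
\begin{equation}\label{eq:hell}
H(\nu_t^\eta,\nu)\le Cx .
\end{equation}
For $t\le2$ this holds because $x\ge\e^{-2}$. Let $t\ge2$, and let $\nu_t^*$ be the law at time $t$ when the initial types are independent with law $\pi$. Condition on the genealogy. Under both initial conditions, the trees between heights $1$ and $t$ evolve independently. The final population is obtained from the types at height $1$ by the same Markov kernel in both cases. The properties of $H^2$, with Lemmas \ref{lem:tree} and \ref{lem:coal}, give $H^2(\nu_t^\eta,\nu_t^*)\le Cx^2$. Averaging over $\eta\sim\nu$ gives $H^2(\nu,\nu_t^*)\le Cx^2$ by convexity. The triangle inequality proves \eqref{eq:hell}.

\emph{Lower bounds.} We use a distinguishing statistic (cf.\ \cite[Ch.~7]{LP}). Choose a type $k$ and an indicator function $f$ with $P_tf(k)-\pi(f)=\DTV_Q(t)$. Put $S(\eta):=N^{-1}\sum_i\eta(i)f(i)$ and $\mu:=\nu_t^{N\be_k}$. Then $\mu(S)=P_tf(k)$ and $\nu(S)=\pi(f)$. We claim that
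\begin{equation}\label{eq:fourth}
\mu\big((S-\mu(S))^4\big)\le Cn^{-2},\qquad\nu\big((S-\nu(S))^4\big)\le Cn^{-2}.
\end{equation}

Put $\bar f:=f-P_tf(k)$. The left side of the first inequality is the mean of the product of $\bar f$ over four individuals sampled with replacement. Run the coalescent indefinitely, and let $\tau$ be the first height at which these individuals have at most two ancestral lines. The sample has three distinct members with probability at most $6/N$, and at most two with probability at most $7/N^2$. Its lines merge at total rate at most $12\gamma$. Hence
\[
\PP(\tau\le u)\le\frac7{N^2}+\frac6N\,12\gamma u+\frac{(12\gamma u)^2}2\le72\Big(\frac1N+\gamma u\Big)^2 .
\]
Below height $\tau$, one of the four samples is alone on its line. Integrating over the mutations on that line replaces its factor by a value of $P_{\min\{\tau,t\}}\bar f$. If $\tau\ge t$, this value is $P_t\bar f(k)=0$. Otherwise its modulus is at most $\DTV_Q(\tau)+\DTV_Q(t)\le C\e^{-\tau/2}$. As $|\bar f|\le1$, the fourth moment is at most
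\[
C\,\E\e^{-\tau/2}\le C\min\Big\{1,\frac{1+p}N\Big\}^2\le Cn^{-2}.
\]
This argument works for every indicator $f$ and every $t$. Letting $t\to\infty$ with $f$ fixed gives the second inequality in \eqref{eq:fourth}.

Put $F:=\sqrt n\,(S-\nu(S))$. Then $\nu(F)=0$ and $x/\Lambda\le\mu(F)\le Cx$. By \eqref{eq:fourth}, $F$ has variance at most $C$ under both laws. Chebyshev's inequality for the event $\{F\ge\mu(F)/2\}$ gives $\dTV(\mu,\nu)\ge1-C/x^2$.

In particular, $\dTV(\mu,\nu)\ge1/2$ when $x$ exceeds some $x_0(\Lambda,s)$. If $x\le x_0$, then $\mu(F^4)+\nu(F^4)\le C$. Split the sum $\mu(F)=\sum F\cdot(\mu-\nu)$ according to whether $|F|\le\kappa$. By the Cauchy--Schwarz inequality and \eqref{eq:hell},
\[
\frac x\Lambda\le2\kappa\dTV(\mu,\nu)+\frac{H(\mu,\nu)}\kappa\sqrt{2\mu(F^4)+2\nu(F^4)}\le2\kappa\dTV(\mu,\nu)+\frac{Cx}\kappa .
\]
Choosing $\kappa=2C\Lambda$ gives $\dTV(\mu,\nu)\ge x/(4\kappa\Lambda)$. This proves the two-sided estimate.

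\emph{Mixing time and cutoff.} Let $t_n:=\frac12\ln n+(s-1)\ln(1+\ln n)$, so that $\frac12\le\frac{1+t_n}{1+\ln n}\le s$. For $c\ge0$, we have $x\le\e^{-c}(s+c)^{s-1}$ at time $t_n+c$. If $t_n\ge c$, we have $x\ge\e^c(2+2c)^{1-s}$ at time $t_n-c$. Hence $\tmix(\varepsilon)=t_n+O_{\varepsilon,\Lambda,s}(1)$, and there is cutoff if $n\to\infty$.

If $n$ is bounded along a subsequence, so is $\tmix(1/2)$. On the other hand, $x\ge\e^{-t}$ gives $\tmix(\varepsilon)\ge\ln(1/(C\varepsilon))$. Taking $\varepsilon$ small rules out cutoff. \qed

\appendix

\section{Proof of Lemma \ref{lem:coal}}\label{app}

If $\gamma=0$, the sum equals $N=n$. Let $\gamma>0$, and let $\psi(m)\ge1$ be the mean of the inner sum for one tagged line, given $n_0=m$. We must bound $\E[n_0\psi(n_0)]$.

Put $m_0:=1+\lfloor1/(8A\gamma)\rfloor$. If $m\le m_0$, the tagged line merges at rate at most $1/(4A)$. Each waiting time $\sigma$ between its mergers then satisfies $\E[\e^{-\sigma/2}\mid\text{past}]\le1/(2A)$, so $\psi(m)\le2$. For any $m\ge2$, the first merger involves the tagged line with probability $2/m$. Discarding the discount accumulated before that merger gives
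\[
\psi(m)\le\Big(1-\frac2m\Big)\psi(m-1)+\frac2m\big(1+A\psi(m-1)\big)\le\Big(1+\frac{2A}m\Big)\psi(m-1).
\]
Therefore $\psi(m)\le2\max\{1,m/m_0\}^{2A}$. Note that $m_0\ge(1+1/\gamma)/(16A)\ge n/(16A)$.

Let $Y_u+1$ be the number of lines at height $u$. The process $Y$ decreases by one at rate $\gamma Y(Y+1)$. For an integer $q\ge1$, the inequality $m^q-(m-1)^q\ge m^{q-1}$ for $m\ge1$ and Jensen's inequality give
\[
\frac{\mathrm d}{\mathrm du}\E Y_u^q\le-\gamma\,\E Y_u^{q+1}\le-\gamma\,(\E Y_u^q)^{1+1/q}.
\]
Integrating, we get $(\E Y_1^q)^{1/q}\le q/\gamma$. Treating the cases $p\le1$ and $p\ge1$ separately, we obtain
\[
(\E n_0^q)^{1/q}\le\min\{N,1+q/\gamma\}\le2qn.
\]
Finally,
\[
\E[n_0\psi(n_0)]\le2\,\E n_0+2m_0^{-2A}\,\E n_0^{2A+1}\le C_A\,n ,
\]
as required. \qed

\end{document}
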